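# A short proof that harmonic functions vanishing on coaxial cylinders extend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardiner and Render proved that a harmonic function on an annular cylinder which vanishes on the boundary extends harmonically to the whole space minus the axis. We prove this from Green's identity, Gronwall's inequality and textbook facts about eigenfunctions. No Green function and no property of Bessel functions is needed. One further lemma recovers their theorem for cylinders of finite length, with the same domain of extension.

## 1. Introduction

Let $N\ge 3$, $d=N-1$ and $b>1$. Write points of $\mathbb R^N$ as $(x,t)\in\mathbb R^d\times\mathbb R$, and put
$$A=\{x\in\mathbb R^d:1<|x|<b\}.$$
Functions are real-valued. A function *vanishes* on a part of the boundary if it tends to $0$ at each point of that part. No growth condition is imposed as $|t|\to\infty$.

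**Theorem 1** (Gardiner–Render [3, Theorem 1]). *If $h$ is harmonic on $A\times\mathbb R$ and vanishes on $\partial A\times\mathbb R$, then $h$ has a harmonic extension to $(\mathbb R^d\setminus\{0\})\times\mathbb R$.*

**Theorem 2** (Gardiner–Render [3, Theorem 19]). *Let $0<c<\infty$. If $h$ is harmonic on $A\times(-c,c)$ and vanishes on $\partial A\times(-c,c)$, then $h$ has a harmonic extension to*
$$D_c=\{(x,t):|t|<c,\ |x|>e^{(|t|-c)/b}\}.$$

### Previous work

Khavinson asked whether a harmonic function on a solid circular cylinder which vanishes on the boundary must extend to all of $\mathbb R^N$. Gardiner and Render proved that it must [1]. They also showed that a harmonic function on $A\times\mathbb R$ which vanishes on the outer boundary extends to $\{1<|x|<2b-1\}\times\mathbb R$ [2].

The only earlier proof of Theorems 1 and 2 that I know is the one in [3]. It derives a double series for the Green function of $A\times\mathbb R$, involving ultraspherical polynomials and cross products of Bessel functions. It estimates this series outside the cylinder and then represents $h$ locally as a Green potential. Convergence rests on the lower bound $\rho_{\nu,m}>(\nu+m/4)/b$ for the $m$-th zero of the cross product of order $\nu\ge\frac12$. That bound is deduced from a new theorem on the gaps between these zeros, whose proof takes two further sections.

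### What is new

The theorems are those of [3], and the proof is new. We expand $h$ itself in the Dirichlet eigenfunctions $\phi_j$ of $A$, with eigenvalues $\lambda_j^2$, and make two observations.

1. The coefficients are $O(e^{-T\lambda_j})$ for **every** $T$, because the cylinder is infinitely long.
2. On a compact subset of $(0,\infty)$, the radial factor of $\phi_j$ is $O(e^{L\lambda_j})$ for **some** $L$, by Gronwall's inequality.

So the series converges everywhere off the axis. The bound on Bessel zeros is replaced by one integration by parts and a comparison of $A$ with a cube. The gap theorem and the Green function formula of [3] are neither used nor reproved.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2.

Separation of variables in a cylinder is classical, and the same separated solutions appear in the Green function series of [3]. The general idea of weighing decay of coefficients against growth of continued eigenfunctions is familiar from Boutet de Monvel's work on compact analytic manifolds [4].

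## 2. Three textbook facts

**(a) Separation of variables** ([5, Chapter V], [7, Chapter IV]). The space $L^2(S^{d-1})$ has an orthonormal basis of spherical harmonics $Y$. Each satisfies $-\Delta_{S^{d-1}}Y=\mu Y$ for some $\mu\ge0$. For each $\mu$, the equation
$$R''+\frac{d-1}{r}R'+\Big(\lambda^2-\frac{\mu}{r^2}\Big)R=0,\tag{1}$$
with the conditions $R(1)=R(b)=0$, is a regular Sturm–Liouville problem. Its eigenvalues $\lambda^2$ are positive, and its normalized eigenfunctions form an orthonormal basis of $L^2((1,b),r^{d-1}dr)$.

We list all the resulting products in one sequence,
$$\phi_j(r\theta)=R_j(r)Y_j(\theta),\qquad \int_1^bR_j^2\,r^{d-1}dr=\int_{S^{d-1}}Y_j^2=1,$$
with parameters $\mu_j\ge0$ and $\lambda_j>0$. They form an orthonormal basis of $L^2(A)$ consisting of Dirichlet eigenfunctions.

Equation (1) is linear with smooth coefficients on $(0,\infty)$, so $R_j$ extends to a solution on $(0,\infty)$. Thus $\phi_j$ is defined, and satisfies $-\Delta\phi_j=\lambda_j^2\phi_j$, on all of $\mathbb R^d\setminus\{0\}$.

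**(b) Domain monotonicity** ([5, Chapter VI, §2]). By the min–max principle, the $k$-th Dirichlet eigenvalue of $A$ is at least the $k$-th Dirichlet eigenvalue of the cube $(-b,b)^d\supset A$. The cube has eigenvalues $(\pi|m|/2b)^2$, where $m\in\{1,2,\dots\}^d$. Hence
$$\sum_j e^{-\delta\lambda_j}\le\sum_m e^{-\delta\pi|m|/(2b)}<\infty\qquad\text{for every }\delta>0.\tag{2}$$

**(c) Mean value estimates** ([6, Chapter 2]). If $u$ is harmonic on a ball $B\subset\mathbb R^N$ with centre $z$ and radius $\rho$, then
$$|\nabla u(z)|\le\frac N\rho\sup_B|u|,\qquad |u(z)|\le|B|^{-1/2}\|u\|_{L^2(B)}.$$
By the second estimate, a series of harmonic functions which converges in $L^2_{\rm loc}$ converges locally uniformly, and so has a harmonic sum.

## 3. Proof of Theorem 1

In the proofs of the lemmas we drop the index $j$.

**Lemma 3 (the coefficients decay).** *Let $0<c\le\infty$, and let $h$ be harmonic on $A\times(-c,c)$ and vanish on $\partial A\times(-c,c)$. Put*
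$$a_j(t)=\int_Ah(x,t)\phi_j(x)\,dx.$$
*Then $a_j''=\lambda_j^2a_j$. For each $T\in(0,c)$ there is a constant $C_T$, independent of $j$, such that*
$$|a_j(t)|\le C_T\,e^{-\lambda_j(T-|t|)}\qquad(|t|\le T).$$

*Proof.* Since $h$ is only assumed continuous up to the boundary, we first integrate over $A_\varepsilon=\{1+\varepsilon<|x|<b-\varepsilon\}$. Let $a_\varepsilon(t)=\int_{A_\varepsilon}h\phi\,dx$. As $h_{tt}=-\Delta_xh$, Green's identity gives
$$a_\varepsilon''-\lambda^2a_\varepsilon=\int_{A_\varepsilon}(h\,\Delta\phi-\phi\,\Delta_xh)\,dx=\int_{\partial A_\varepsilon}(h\,\partial_n\phi-\phi\,\partial_nh)\,d\sigma .$$

Let $\varepsilon\to0$, with $t$ in a compact subset of $(-c,c)$. By uniform continuity, $h=o(1)$ within distance $2\varepsilon$ of the lateral boundary. So (c), on balls of radius $\varepsilon$, gives $\nabla h=o(1/\varepsilon)$ for $x\in\partial A_\varepsilon$. Also $\phi=O(\varepsilon)$ and $\nabla\phi=O(1)$ there. Hence the boundary integral tends to $0$. Thus $a_\varepsilon\to a$ and $a_\varepsilon''\to\lambda^2a$ locally uniformly, which gives $a''=\lambda^2a$.

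It follows that
$$a(t)=\frac{a(T)\sinh\lambda(T+t)+a(-T)\sinh\lambda(T-t)}{\sinh2\lambda T}.$$
We have $|a(\pm T)|\le\|h(\cdot,\pm T)\|_{L^2(A)}$, and $\sinh\alpha\le e^{\alpha-\beta}\sinh\beta$ for $0\le\alpha\le\beta$. So the bound holds with $C_T=\|h(\cdot,T)\|_{L^2(A)}+\|h(\cdot,-T)\|_{L^2(A)}$. ∎

**Lemma 4 (the eigenfunctions grow at most exponentially).** *For each compact interval $I\subset(0,\infty)$ there is a constant $L>0$, independent of $j$, such that $|R_j|\le Le^{L\lambda_j}$ on $I$.*

*Proof.* We may assume that $I\supset[1,b]$. Multiply (1) by $Rr^{d-1}$ and integrate by parts to get
$$\lambda^2=\int_1^b\Big(R'^2+\frac{\mu}{r^2}R^2\Big)r^{d-1}dr\ \ge\ \int_1^bR'^2\,dr+\frac{\mu}{b^2}.$$
Therefore
$$\mu\le b^2\lambda^2\qquad\text{and}\qquad\int_1^bR'^2\,dr\le\lambda^2.\tag{3}$$

Let $E=R'^2+\lambda^2R^2$. Then $\int_1^bE\,dr\le2\lambda^2$, so $E\le2\lambda^2/(b-1)$ at some point of $[1,b]$. By (1), (3) and the inequality $2\lambda|RR'|\le E$,
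$$|E'|=\Big|-\frac{2(d-1)}{r}R'^2+\frac{2\mu}{r^2}RR'\Big|\le\Big(\frac{2d}{r}+\frac{b^2\lambda}{r^2}\Big)E .$$
Gronwall's inequality, started at that point, shows that everywhere on $I$
$$R^2\le\frac{E}{\lambda^2}\le\frac{2}{b-1}\exp\Big(\int_I\frac{2d}{r}\,dr+\lambda\int_I\frac{b^2}{r^2}\,dr\Big).\qquad∎$$

*Proof of Theorem 1.* Since $a_j''=\lambda_j^2a_j$ and $\Delta\phi_j=-\lambda_j^2\phi_j$, each function
$$u_j(x,t)=a_j(t)\phi_j(x)$$
is harmonic on $(\mathbb R^d\setminus\{0\})\times\mathbb R$. Every compact subset of this domain lies in a set
$$K=\{(x,t):|x|\in I,\ |t|\le\tau\},$$
where $I\subset(0,\infty)$ is a compact interval. Take $L$ from Lemma 4 and apply Lemma 3 with $T=\tau+L+1$. Since $Y_j$ has norm $1$ in $L^2(S^{d-1})$,
$$\|u_j\|_{L^2(K)}\le C\max_{|t|\le\tau}|a_j(t)|\,\max_I|R_j|\le C'e^{-\lambda_j},$$
with $C$ and $C'$ independent of $j$.

By (2) and (c), the series $\sum_ju_j$ converges locally uniformly to a harmonic function $H$ on $(\mathbb R^d\setminus\{0\})\times\mathbb R$. For each fixed $t$, this series is the orthonormal expansion of $h(\cdot,t)$, so it also converges to $h(\cdot,t)$ in $L^2(A)$. As both functions are continuous, $H=h$ on $A\times\mathbb R$. ∎

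## 4. Cylinders of finite length

When $c$ is finite we cannot take $T$ large, so we need an explicit exponent in Lemma 4.

**Lemma 5.** *There is a constant $C=C(b,d)$ such that, for all $j$,*
$$|R_j(r)|\le C\lambda_j\quad(r\ge1),\qquad\quad |R_j(r)|\le C\lambda_j\,r^{-(b\lambda_j+d-2)}\quad(0<r\le1).$$

*Proof.* Put $p(r)=\lambda^2-\mu/r^2$. This function is nondecreasing, and (1) reads
$$(r^{d-1}R')'=-pR\,r^{d-1}.\tag{4}$$
Let $s\in(1,b)$ be a point where $|R|$ attains its maximum over $[1,b]$. Then $R'(s)=0$. By (3) and the Cauchy–Schwarz inequality,
$$|R(s)|\le\int_1^b|R'|\,dr\le\lambda\sqrt{b-1}.$$

*The range $r\ge1$.* Multiplying (4) by $R$ and integrating over $[1,s]$ gives
$$\int_1^spR^2r^{d-1}dr=\int_1^sR'^2r^{d-1}dr>0.$$
Since $p$ is nondecreasing, it follows that $p>0$ on $[s,\infty)$. On this interval we use Sonin's classical device (see [8, §7.31]). By (1),
$$\Big(R^2+\frac{R'^2}{p}\Big)'=-\Big(\frac{2(d-1)}{rp}+\frac{p'}{p^2}\Big)R'^2\le0 .$$
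Hence $|R|\le|R(s)|$ on $[s,\infty)$, and so on all of $[1,\infty)$.

*The range $r\le1$.* Put $k=b\lambda$. For $0<r\le b$, both $\lambda^2r^2$ and $\mu$ lie in $[0,k^2]$, by (3). Thus $|r^2p|\le k^2$ on $(0,b]$. Integrating (4) over $[1,s]$ and using the Cauchy–Schwarz inequality, we get
$$|R'(1)|\le k^2\int_1^b|R|\,r^{d-1}dr\le k^2b^{d/2}.$$

Let $F=(rR')^2+k^2R^2$. By (1) and the inequality $2k|R\cdot rR'|\le F$, on $(0,1]$ we have
$$rF'=-2(d-2)(rR')^2+2(k^2-r^2p)\,R\cdot rR'\ \ge\ -2(k+d-2)F.$$
So $r^{2(k+d-2)}F$ is nondecreasing on $(0,1]$, and is therefore at most $F(1)=R'(1)^2$. Hence
$$|R(r)|\le\frac{\sqrt{F(r)}}{k}\le b^{d/2}k\,r^{-(k+d-2)}.\qquad∎$$

*Proof of Theorem 2.* By Lemma 3, the functions $u_j=a_j\phi_j$ are harmonic on $D_c$. Every point of $D_c$ is interior to a set
$$K=\{(x,t):\alpha\le|x|\le\beta,\ |t|\le\tau\}\subset D_c$$
with $0<\alpha<1$ and $\tau+b\log(1/\alpha)<c$. Choose $\delta>0$ so that
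$$T=\tau+b\log(1/\alpha)+2\delta<c.$$
Lemmas 3 and 5 give
$$\|u_j\|_{L^2(K)}\le C\,e^{-\lambda_j(T-\tau)}\lambda_j\,\alpha^{-b\lambda_j}=C\lambda_je^{-2\delta\lambda_j}\le\frac C\delta\,e^{-\delta\lambda_j},$$
with $C$ independent of $j$. By (2) and (c), the sum $\sum_ju_j$ is harmonic on $D_c$. As in the proof of Theorem 1, it equals $h$ on $A\times(-c,c)$. ∎
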